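\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\select}{\mathrm{select}}

\begin{document}

\title{Orthogonal Range Maxima in Linear Space:\\ a Simple Proof via Prefix Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider range maximum queries on $N$ points in the plane, each of which has a priority. Farzan, Munro and Raman showed that $O(N)$ words suffice to find the highest-priority point of an axis-parallel rectangle in $O(\lg N\lg\lg N)$ time. We give a short proof of their theorem, with query time $O(\lg N)$. The only results it uses without proof are two standard one-dimensional ones: rank and select on bit-strings, and the linear-bit encoding of range maxima in an array.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In orthogonal range searching, a set of points is preprocessed so that questions about the points inside a query rectangle can be answered quickly. In the \emph{range maximum} problem each point has a priority, and a query asks for the \emph{best} point in the rectangle, meaning the one of highest priority, or for a report that there is none. Our concern is with \emph{linear-space} solutions, which store $N$ points in $O(N)$ words.

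We use the setting of Farzan, Munro and Raman~\cite{FMR}. Let $[N]=\{0,\ldots,N-1\}$ and $\lg=\log_2$. The input is in \emph{rank space}: for two permutations $\upsilon$ and $\pi$ of $[N]$, the points are $(x,\upsilon(x))$ and their priorities are $\pi(x)$. A query is a rectangle $[x_1,x_2]\times[y_1,y_2]\subseteq[N]\times[N]$. The model is the word RAM with words of $\Theta(\lg N)$ bits.

Table~\ref{tab:prev} lists the main linear-space bounds. Farzan et al.\ improved the bound of Chazelle~\cite{Chazelle} using a grid recursion of depth $O(\lg\lg N)$. Each of their subproblems has an implicit planar point location structure, parts of which are rebuilt at query time with the help of sublogarithmic range counting, reporting and selection. Nekrich~\cite{Nekrich} later reached $O(\lg^\epsilon N)$ time. He combines a similar recursion with three-dimensional shallow cuttings, a theorem on covering them by rectangles, and a structure for selection within a rectangle. Our aim is a simple proof of the theorem of~\cite{FMR}, and we use none of these tools. We do not match Nekrich's query time.

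\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
Citation & Size (in words) & Query time\\ \hline\hline
Chazelle~\cite{Chazelle} & $O(N)$ & $O(\lg^{1+\epsilon}N)$\\ \hline
Farzan et al.~\cite{FMR} & $O(N)$ & $O(\lg N\lg\lg N)$\\ \hline
Nekrich~\cite{Nekrich} & $O(N)$ & $O(\lg^{\epsilon}N)$\\ \hline
This proof & $O(N)$ & $O(\lg N)$\\ \hline
\end{tabular}
\medskip
\caption{Linear-space structures for 2D range maxima; $\epsilon>0$ is any constant.}
\label{tab:prev}
\end{table}

Our starting point is Chazelle's compressed range tree, or wavelet tree~\cite{GGV}, with a one-dimensional range maximum encoding at each node, as in Navarro, Nekrich and Russo~\cite{NNR}. On $n$ points it finds $O(\lg n)$ candidates in constant time each, but spends $O(\lg n)$ time per candidate to compare them. For a 3-sided query, however, every candidate is a prefix or suffix maximum of its node. Such maxima form monotone sequences, and this lets us compare the candidates in constant time each, using a few more bits per point per node. We then break a general query into $O(\sqrt{\lg N})$ queries on sets of size $n=2^{O(\sqrt{\lg N})}$, of which all but at most two are 3-sided. Their total cost is $O(\sqrt{\lg N}\cdot\lg n+\lg^2n)=O(\lg N)$.

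The individual devices are known. The decomposition into slabs and blocks follows Chan, Larsen and P\v{a}tra\c{s}cu~\cite[Sec.~3.1]{CLP}, who build on Alstrup, Brodal and Rauhe~\cite{ABR}. Lemma~\ref{lem:map} is an easy case of \emph{ball inheritance}~\cite{Chazelle,CLP}, and our tables are the usual sparse tables~\cite{BF}. Evaluating a monotone part of a permutation by one rank and one select is done by Barbay et al.~\cite{BCGNN}. Gawrychowski, G\'orkiewicz and Satti~\cite{GGS} use the monotonicity of prefix maxima to store ranks compactly in their encoding of range maxima in matrices. The contribution here is to show that this combination proves the theorem.

Section~\ref{sec:prelim} states the two results that we cite, and Section~\ref{sec:ds} gives the proof.

\section{Preliminaries}
\label{sec:prelim}

Positions are numbered from $0$, and $[s,t)=\{s,\ldots,t-1\}$. For a bit-string $S$ and a bit $\beta$, let $\rank_\beta(S,t)$ be the number of occurrences of $\beta$ in positions $[0,t)$. Let $\select_\beta(S,k)$ be the position of the occurrence of $\beta$ that has exactly $k$ occurrences before it.

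\begin{lemma}[\cite{Clark,Munro}]
\label{lem:rs}
A bit-string of length $m$ can be stored in $O(m)$ bits so that access, rank and select take $O(1)$ time.
\end{lemma}

\begin{lemma}[\cite{FH}]
\label{lem:rmq}
For an array of $m$ numbers, there is a structure of $O(m)$ bits that returns the position of a maximum in any given interval in $O(1)$ time, without access to the array.
\end{lemma}

\noindent In both lemmas the space bound includes all lookup tables.

\section{The data structure}
\label{sec:ds}

We prove the following, which implies Theorem~1 of~\cite{FMR}.

\begin{theorem}
\label{thm:main}
Any $N$ points with priorities in two-dimensional rank space can be stored in $O(N)$ words so that range maximum queries take $O(\lg N)$ time in the worst case.
\end{theorem}

We cut the plane recursively into vertical \emph{slabs}, and cut each slab into small \emph{blocks} (Sec.~\ref{sec:space}). A point is referred to by its position within a slab, from which its coordinates can be recovered (Sec.~\ref{sec:map}). The part of a query that spans whole blocks is answered from a table. The rest is answered inside single blocks by the next lemma, which is proved in Secs.~\ref{sec:records} and~\ref{sec:block}. We call a query on $n$ points in rank space \emph{3-sided} if its $x$-range is a prefix or a suffix of $[n]$.

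\begin{lemma}
\label{lem:block}
Any $n$ points with priorities in rank space can be stored in $O(n\lg(2n))$ bits so that the $y$-coordinate of the best point in a query rectangle can be found in $O(\lg^2(2n))$ time, and in $O(\lg(2n))$ time if the query is 3-sided.
\end{lemma}

\subsection{The decomposition and its space usage}
\label{sec:space}

Assume $N\ge2$, and set
\[
h=\lceil\sqrt{\lg N}\,\rceil,\qquad f=2^h,\qquad b=f^3 .
\]
The root slab is the interval $[f^h]\supseteq[N]$ of $x$-coordinates, and has level $h$. A slab $v$ of level $\ell\ge1$ is \emph{internal}. It has width $f^\ell$ and is divided, from left to right, into $f$ equal slabs $v_0,\ldots,v_{f-1}$ of level $\ell-1$, its children. Slabs disjoint from $[N]$ are not stored, so $\lceil N/f^\ell\rceil$ slabs are stored at level $\ell$.

Let $P_v$ be the list of the points in $v$ by increasing $y$-coordinate; this list is not stored. For internal $v$, cut $P_v$ into blocks of $b$ consecutive points, the last block possibly being shorter. A block of exactly $b$ points is \emph{full}, and the position of a point within its block is its \emph{offset}. We store $\upsilon$, $\pi$ and the values $\lfloor\lg k\rfloor$ for $1\le k\le N$. For each internal slab $v$ we also store the following.

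\begin{enumerate}
\item A table with an entry for each pair $0\le i<j\le f$ and each run of $2^k$ consecutive full blocks, for every $k\ge0$. The entry is the best point, if any, that lies both in the run and in $v_i\cup\cdots\cup v_{j-1}$.

\item For each block $B$, the structure of Lemma~\ref{lem:block}, built after replacing coordinates and priorities by their ranks within $B$. Thus the local $y$-coordinate of a point is its offset. For $0\le i\le f$ we also keep the number $c_B[i]$ of points of $B$ in the first $i$ children. The points of $B$ in $v_i\cup\cdots\cup v_{j-1}$ are then those with local $x$-coordinate in $[c_B[i],c_B[j])$.

\item For each block $B$ and each $i\in[f]$, the number $e_B[i]$ of points of $v_i$ in the blocks before $B$, and the sorted array $A_{B,i}$ of the offsets of the points of $B$ in $v_i$. For each offset in $B$, we keep the pair $(i,k)$ such that $A_{B,i}[k]$ is that offset.
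\end{enumerate}

There are at most $hN/b$ full blocks, and each is the first block of $O(\lg N)$ runs. So the tables in (1) take
\[
O\bigl(f^2\cdot(hN/b)\cdot\lg N\bigr)=O(Nh^3/2^h)=O(N)
\]
words. With arrays packed into words, (2) and (3) take $O(\lg b)=O(h)$ bits for each point of a block, plus $O(f)$ words per block. The latter term also pays for all pointers, including those from slabs to their children. Every point lies in $h$ blocks, so the former term sums to $O(Nh^2)=O(N\lg N)$ bits. The number of blocks is at most
\[
\sum_{\ell=1}^{h}\bigl(N/b+\lceil N/f^\ell\rceil\bigr)\le hN/f^3+2N/f+h,
\]
so the latter term sums to $O(N+hf)=O(N)$ words. The total is $O(N)$ words.

\subsection{Mapping positions between slabs}
\label{sec:map}

For an internal slab $v$, let $\rho_i(v,t)$ be the number of points of $v_i$ among the first $t$ points of $P_v$. As $P_{v_i}$ is a subsequence of $P_v$, the points of $v_i$ at positions $[s,t)$ of $P_v$ occupy positions $[\rho_i(v,s),\rho_i(v,t))$ of $P_{v_i}$.

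\begin{lemma}
\label{lem:map}
Each of the following can be computed in $O(h)$ time: (a) the number $\rho_i(v,t)$; (b) the coordinates and priority of the point $P_v[t]$.
\end{lemma}

\begin{proof}
(a) If $t=0$ the answer is $0$. Otherwise let $B$ and $o$ be the block and offset of position $t-1$. The answer is $e_B[i]$ plus the number of entries of $A_{B,i}$ that are at most $o$. Binary search finds this number in $O(\lg b)=O(h)$ time.

(b) Let $B$ be the block of position $t$, and let $(i,k)$ be the pair stored for its offset. Then $P_v[t]=P_{v_i}[e_B[i]+k]$, so we descend one level in $O(1)$ time. After at most $h$ steps we reach a slab $\{x\}$ of width one, and read $\upsilon(x)$ and $\pi(x)$. \qed
\end{proof}

\subsection{Encoding the ranks of prefix and suffix maxima}
\label{sec:records}

Call a point in a list a \emph{left record} if it is better than all earlier points, and a \emph{right record} if it is better than all later points. The best point of any prefix is a left record, and the best point of any suffix is a right record.

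\begin{lemma}
\label{lem:records}
Let $X$ be a list of $m$ points, and let $Z$ list the same points by increasing priority. There are four bit-strings of length $m$ such that, given the position in $X$ of a left or right record, $O(1)$ access, rank and select operations on them give its position in $Z$.
\end{lemma}

\begin{proof}
Let $M$ mark with 1s the positions of the left records in $X$, and let $M'$ mark the positions of the same points in $Z$. Their priorities increase along $X$, so they appear in the same order in both lists. Hence the left record at position $p$ of $X$ is at position
\[
\select_1\bigl(M',\rank_1(M,p)\bigr)
\]
of $Z$. Define $R$ and $R'$ in the same way for the right records, which appear in opposite orders in the two lists. There are $r=\rank_1(R,m)$ of them, and the one at position $p$ of $X$ is at position $\select_1(R',r-1-\rank_1(R,p))$ of $Z$. The bit $M[p]$ tells us which formula to use. \qed
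\end{proof}

\subsection{Data structures for blocks}
\label{sec:block}

We now prove Lemma~\ref{lem:block}. The case $n=1$ is trivial, so let $n\ge2$.

\subsubsection*{Preprocessing.}
Take the binary tree of height $\lceil\lg n\rceil$ whose $a$-th node at height $g$ has the \emph{range} $[a2^g,(a+1)2^g)\cap[n]$. For a node $u$, consider the points whose $y$-coordinates are in its range. Let $X_u$ list them by increasing $x$-coordinate, and let $Z_u$ list them by increasing priority. At $u$ we store:
\begin{itemize}
\item the structure of Lemma~\ref{lem:rmq} for the priorities along $X_u$;
\item the four bit-strings of Lemma~\ref{lem:records} for $X_u$ and $Z_u$;
\item bit-strings $D_u$ and $E_u$ that say, for each position of $X_u$ and of $Z_u$ respectively, which of the children $u_0,u_1$ contains the point at that position. At a leaf these bits are arbitrary.
\end{itemize}
At the root only, we also store the $y$-coordinates along $Z_u$ explicitly.

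To avoid any overhead per node, we concatenate the sequences of each kind over all nodes, height by height and from left to right. Each height contributes exactly $n$ entries, so the part belonging to the $a$-th node at height $g$ starts at position $gn+a2^g$. We apply Lemmas~\ref{lem:rs} and~\ref{lem:rmq} to the resulting six bit-strings and one array, and discard the array. An operation on the part of one node reduces to $O(1)$ operations on the whole. The space is $O(n\lg n)$ bits.

The lists of a child are subsequences of those of its parent. This gives two constant-time moves.
\begin{description}
\item[Down.] The points of $u_\beta$ at positions $[s,t)$ of $X_u$ occupy the positions from $\rank_\beta(D_u,s)$ to $\rank_\beta(D_u,t)-1$ of $X_{u_\beta}$.
\item[Up.] The point at position $k$ of $Z_{u_\beta}$ is at position $\select_\beta(E_u,k)$ of $Z_u$.
\end{description}
We can therefore \emph{convert} the position of any point in $X_u$ to its position in $Z_u$ in $O(\lg n)$ time. Guided by the strings $D$, we follow the point down to its leaf, where its position is $0$ in both lists, and then follow it up to $u$. For a left or right record of $X_u$, Lemma~\ref{lem:records} does the same conversion in $O(1)$ time.

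\subsubsection*{Query algorithm.}
Let the query be $I_x\times I_y$. A call at node $u$ receives the interval $[s,t)$ of those positions of $X_u$ whose points have $x$-coordinate in $I_x$. It returns the position in $Z_u$ of the best point of $u$ in the rectangle, or ``none''. The first call is at the root, where $[s,t)=I_x$.
\begin{enumerate}
\item[(a)] If $s=t$, or the range of $u$ is disjoint from $I_y$, return ``none''.
\item[(b)] Otherwise, if the range of $u$ is contained in $I_y$, find the best point at positions $[s,t)$ of $X_u$ by Lemma~\ref{lem:rmq}. Convert its position and return the result.
\item[(c)] Otherwise, move $[s,t)$ down to both children and call them. Move the positions they return up to $Z_u$ and return the largest, or ``none'' if neither returns a position.
\end{enumerate}
Step (c) is correct because $Z_u$ is sorted by priority. The array at the root turns the final position into a $y$-coordinate.

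A node in case (c) has an endpoint of $I_y$ in its range, so there are at most two such nodes at each height. Hence there are $O(\lg n)$ calls, each taking $O(1)$ time apart from at most one conversion. This gives $O(\lg^2n)$ time in general. If the query is 3-sided, then every interval $[s,t)$ is a prefix or a suffix of its list $X_u$. Every point found in (b) is then a left or right record, so each conversion takes $O(1)$ time and the query takes $O(\lg n)$ time. This proves Lemma~\ref{lem:block}. \qed

\subsection{Putting things together}
\label{sec:together}

Let the query be $J\times[y_1,y_2]$, where $J=[x_1,x_2]$. A \emph{visit} to an internal slab $v$ receives the interval $[s,t)$ of those positions of $P_v$ whose points have $y$-coordinate in $[y_1,y_2]$. We start at the root with $[y_1,y_2+1)$. A visit does nothing if $s=t$, and otherwise takes two steps.

\begin{enumerate}
\item Let $v_i,\ldots,v_{j-1}$ be the children contained in $J$, and skip this step if there are none. Consider the blocks of $v$ that meet $[s,t)$.
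\begin{itemize}
\item In the first and the last such block $B$, which may coincide, query the structure of Lemma~\ref{lem:block}. The $x$-range is $[c_B[i],c_B[j])$, and the $y$-range consists of the offsets of those positions of $B$ that lie in $[s,t)$. An answer is an offset, and hence gives a position in $P_v$. Recover the point by Lemma~\ref{lem:map}(b).
\item The $m$ blocks strictly between these two are full and lie within $[s,t)$. If $m>0$, cover them by two possibly overlapping runs of $2^{\lfloor\lg m\rfloor}$ of these blocks, and read the two table entries for $(i,j)$.
\end{itemize}
The at most four points so obtained are \emph{candidates}.
\item Visit each child that meets $J$ but is not contained in it, computing its interval by Lemma~\ref{lem:map}(a). Such a child is internal, and contains $x_1$ or $x_2$.
\end{enumerate}

The answer is the best candidate, or ``none'' if there are no candidates. Indeed, every candidate lies in the query rectangle. Moreover, if the best point of the rectangle lies in a visited slab, then it lies either in a child contained in $J$, and is found in Step~1, or in a child that is visited in Step~2. By induction on the level, it is a candidate.

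Every visited slab contains $x_1$ or $x_2$, so there are at most $2h$ visits. The children needed in a visit are found by arithmetic in $O(1)$ time. If $i=0$ or $j=f$, the block queries are 3-sided, since $c_B[0]=0$ and $c_B[f]=|B|$. In this case, and also when Step~1 is skipped, the visit takes $O(h)$ time by Lemmas~\ref{lem:block} and~\ref{lem:map}.

In the remaining case, $0<i<j<f$, the visit takes $O(h^2)$ time. Here the interval $J$ contains $v_i$ but contains neither $v_0$ nor $v_{f-1}$ entirely, so $v_i\subseteq J\subsetneq v$. The level $\ell$ of $v$ therefore satisfies $f^{\ell-1}\le|J|<f^\ell$. This determines $\ell$, and only one slab of that level contains $J$. So this case occurs at most once.

The query time is $2h\cdot O(h)+O(h^2)=O(\lg N)$. Together with the space bound of Sec.~\ref{sec:space}, this proves Theorem~\ref{thm:main}. \qed

\section{Conclusions}

We have obtained linear space and $O(\lg N)$ query time for 2D range maxima from two facts. The priority ranks of prefix and suffix maxima can be stored in a constant number of bits per list entry, and a query is bounded on both the left and the right in at most one of the slabs where it does any work. The first fact makes 3-sided block queries fast, and the second lets us answer the other block queries slowly. It would be interesting to have an equally elementary proof of the $O(\lg^\epsilon N)$ bound of~\cite{Nekrich}.

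\end{document}
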